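\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Random quasi-trees]{The scaling limit of random quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of a uniformly random quasi-tree of a fine square grid on a closed surface converges to a random space-filling loop, whose law depends only on the conformal structure of the surface. The surface may have any genus and need not be orientable. This carries the conformal invariance of the uniform spanning tree, proved in the plane by G. Lawler, O. Schramm and W. Werner, over to the subgraphs which replace spanning trees in topological graph theory. We deduce that the evaluation $P_G(0,0,A,B)$ of the Krushkal polynomial, divided by the number of spanning trees, converges to a conformal invariant. On an orientable surface of genus $g$, the genus of the random quasi-tree is asymptotically binomial with parameters $g$ and $1/2$.
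\end{abstract}

\maketitle

\section{Introduction}

Spanning trees have been central to the theory of the Tutte polynomial from its beginning. For a graph on a surface their role is taken by the \emph{quasi-trees}, the spanning subgraphs whose regular neighborhood has a single boundary curve. The Bollob\'as-Riordan polynomial was expanded over quasi-trees by A. Champanerkar, I. Kofman and N. Stoltzfus \cite{CKS} and by F. Vignes-Tourneret \cite{VT}, and C. Butler \cite{Bu} did the same for the polynomial of V. Krushkal \cite{Kru} on an arbitrary closed surface. These results raise the question of how much of the theory of spanning trees holds for quasi-trees. On the algebraic side there are now a matrix-tree theorem in the orientable case \cite{MMN} and a relation with period matrices \cite{LLY}, while for general ribbon graphs counting quasi-trees is $\#P$-complete \cite{Wh}. We take up the probabilistic side. Here the main theorem on spanning trees is that of G. Lawler, O. Schramm and W. Werner \cite{Sch1,LSW}: the curve running around a uniform spanning tree of a fine planar grid has a conformally invariant limit, the space-filling curve $\SLE_8$.

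Several related limits are known on other surfaces. A. Kassel and R. Kenyon \cite{KK} treated cycle-rooted spanning forests, S. Benoist and J. Dub\'edat \cite{BD} treated the spanning tree of an annulus and built an $\SLE_2$ loop measure from it, and N. Berestycki, B. Laslier and G. Ray \cite{BLR} treated the forests which arise from dimers on Riemann surfaces. In these works the random graph or its dual has at most one cycle in each component, which makes versions of Wilson's algorithm \cite{Wi} available. A quasi-tree of genus $h$ on an orientable surface of genus $g$ is connected and has $2h$ independent cycles, and its dual is connected and has $2g-2h$. For $0<h<g$ neither is of this kind. Nor was there a ready candidate for the limit: X. Di, N. Holden, Z. Tu and P. Yu \cite{DHTY}, who recently constructed space-filling $\SLE$ loops in the annulus, note the absence of a general theory of such curves beyond simply connected domains.

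We prove that on every closed surface, with any conformal structure, the boundary of a uniform quasi-tree of a fine square grid converges in law in the uniform metric (Theorem \ref{main}). The limit is a space-filling loop which does not depend on the choice of grids, and so is conformally invariant. The isotopy class of the quasi-tree converges along with it.

The paper has four further sections. Section \ref{grids} defines the grids and collects the known results that we use. In Section \ref{skel} we prune a quasi-tree to a graph of bounded complexity, its skeleton, and show that the skeleton does not degenerate in the limit. Two capacity estimates do the work: the long paths that can be added to any graph have bounded total weight, while the paths that can be added across a narrow gap have large total weight. Section \ref{limits} contains the main theorem. We show that any skeleton can be reached from a short arc by adding and removing short arcs, and that each such step has a conformally invariant limit. In Section \ref{cons} we derive the limit of the Krushkal polynomial at $X=Y=0$, the binomial law of the genus, and consequences for ordinary spanning trees.

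\section{Grids on Surfaces}\label{grids}

\subsection{Quasi-trees and the Krushkal Polynomial}
Let $\Sigma$ be a closed connected surface with a metric $d$, and let $s(\Sigma)=2-\chi(\Sigma)$. For a graph $K$ embedded in $\Sigma$, let $v(K)$, $e(K)$ and $c(K)$ be its numbers of vertices, edges and components, and let $bc(K)$ be the number of boundary curves of a regular neighborhood. Its \emph{nullity} is $e(K)-v(K)+c(K)$, and its Euler genus is $s(K)=2c(K)-v(K)+e(K)-bc(K)$.

Let $G$ be cellularly embedded in $\Sigma$, with dual $G^*$. For a spanning subgraph $F$, let $F^*$ be the spanning subgraph of $G^*$ formed by the edges that do not cross $F$. The Krushkal polynomial \cite{Kru,Bu} is
\begin{equation}
P_G(X,Y,A,B)=\sum_{F\subseteq G}X^{c(F)-1}Y^{c(F^*)-1}A^{s(F)/2}B^{s(F^*)/2}.
\end{equation}
It satisfies $P_G(X,Y,A,B)=P_{G^*}(Y,X,B,A)$.

\begin{defn}
An embedded graph $K$ is \emph{nonseparating} if $K$ and $\Sigma\setminus K$ are both connected. Its \emph{core} is obtained by deleting leaves repeatedly; the core of a tree is a point. The \emph{type} of $K$ is the ambient isotopy class of its core.
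\end{defn}

Since $c(F^*)=c(\Sigma\setminus F)$, the evaluation $P_G(0,0,A,B)$ is a sum over nonseparating spanning subgraphs. By additivity of the Euler characteristic, these satisfy
\begin{equation}\label{degree}
s(F)+s(F^*)=s(\Sigma)+2-2bc(F).
\end{equation}
Quasi-trees, for which $bc(F)=1$, are nonseparating and give the terms of highest degree. A nonseparating graph has nullity at most $s(\Sigma)$. None of its cycles lies in a disc, so they all have diameter at least some $\rho_0>0$ depending only on $\Sigma$.

If $bc(K)=1$, shrinking the boundary of a regular neighborhood onto $K$ gives a closed walk $\partial K$ which runs along every edge twice. We call it the \emph{contour} of $K$. The distance between two loops is the infimum of their uniform distance over all reparametrizations. After identifying loops at distance zero, this gives a complete separable metric space (see \cite{AB}). Arcs are compared in the same way.

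\subsection{Grid Approximations}
We now give $\Sigma$ a conformal structure, that is, an atlas with holomorphic or antiholomorphic transition maps. A \emph{square-tiled surface} of mesh $\delta$ is obtained by gluing squares of side $\delta$ along their sides. Its \emph{grid} is the $1$-skeleton, and its \emph{dual grid} joins the centers of adjacent squares. Its cone points are the vertices of degree other than four. Spanning trees of such grids have been studied in \cite{Fi}.

\begin{defn}
A \emph{grid approximation} of $\Sigma$ consists of a flat metric in the given conformal class with a finite set $Z$ of cone points, square-tiled surfaces $\Sigma_n$ of mesh $\delta_n\to0$, and homeomorphisms $\Sigma_n\to\Sigma$ which match the cone points and whose bi-Lipschitz constants tend to $1$. We let $G_n\subset\Sigma$ be the image of either the grid or the dual grid of $\Sigma_n$.
\end{defn}

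Thus $(G_n^*)$ is a grid approximation whenever $(G_n)$ is. The simplest examples come from subdividing each square of a fixed square-tiled surface into $n^2$ squares.

\begin{prop}
Every $\Sigma$ has a grid approximation.
\end{prop}

\begin{proof}
Take a nonzero meromorphic quadratic differential $q$ with at most simple poles. If $\Sigma$ is nonorientable, take it on the orientation cover, fixed by the antilinear involution $q\mapsto\overline{\iota^*q}$, where $\iota$ is the deck transformation. Then $|q|$ is a flat cone metric on $\Sigma$ with transition maps $z\mapsto\pm z+c$ and $z\mapsto\pm\bar z+c$. Cut it into Euclidean triangles with all cone points among the vertices. The conditions that the triangles close up and are glued by maps with the given linear parts are homogeneous linear equations in the edge vectors, with integer coefficients. So there are rational solutions arbitrarily close to the given one. If all edge vectors of such a solution lie in $\delta\mathbb Z^2$, the lattices in the triangles fit together into a tiling by squares. The piecewise affine maps to $\Sigma$ have bi-Lipschitz constants tending to $1$. The cone angles are multiples of $\pi$, so they do not change.
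\end{proof}

A \emph{Euclidean disc} is an open subset of $\Sigma\setminus Z$ isometric to a round disc. On a compact part of it, and for large $n$, the graph $G_n$ is identified with part of $\delta_n\mathbb Z^2$ by a chart whose bi-Lipschitz constant tends to $1$. Subsequential limits of these charts are isometries. Hence planar convergence theorems with conformally invariant limits may be applied inside Euclidean discs.

\subsection{Random Walks}
Fix a grid approximation. Statements about $G_n$ are meant for large $n$, and $c,C$ are positive constants independent of $n$. A quantity is \emph{negligible} if it tends to $0$ when first $n\to\infty$ and then $\eps\to0$. We write $B(x,r)$ for a ball, and identify subgraphs and subsets of $\Sigma$ with the sets of vertices they contain when convenient.

The \emph{weight} of a walk $(\omega_0,\dots,\omega_l)$ is $\prod_{0<i<l}1/\deg\omega_i$. For disjoint sets $U,U'$, a \emph{crossing} is a walk from $U$ to $U'$ whose interior avoids both. The total weight of all crossings is the effective conductance $\capa(U,U')$.

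Each small ball in $G_n$ is made of boundedly many quadrants of the square lattice. So volume doubling and the Poincar\'e inequality hold uniformly in $n$, and the heat kernel satisfies uniform Gaussian bounds and H\"older estimates \cite{De}. By Donsker's theorem, and because Brownian motion misses $Z$, the random walk converges to Brownian motion on $\Sigma$. We use the following standard estimates, in which all radii are below a fixed small constant.
\begin{enumerate}
\item[(R1)] For fixed $0<2r\le r'$, we have $\capa(B(x,r),\Sigma\setminus B(x,r'))\le C/\log(r'/r)$. If each of two disjoint sets $U,U'$ contains a path across this annulus, then $\capa(U,U')\ge c\log(r'/r)-C$.
\item[(R2)] If $R$ is a connected subgraph of diameter at least $2r'$, and $d(v,R)\le r$, then the walk from $v$ moves a distance $r'$ before hitting $R$ with probability at most $C((r+\delta_n)/r')^{c}$.
\item[(R3)] Fix $\rho>0$, and let $R$ be connected with $\diam R\ge\rho$. The number of successive displacements of size $\rho$ made by the walk from $v$ before it hits $R$ has bounded second moment. If $d(v,x)\ge\rho$, the probability that it hits $B(x,\eps)$ before $R$ is negligible. Both statements are uniform in $R$, $v$ and $x$.
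\end{enumerate}
As in the plane, (R1) follows by using a logarithmic test function and concentric circuits. The other two follow because the walk follows a given tube, and in particular surrounds an annulus, with probability bounded below.

For a nonempty vertex set $R$, let $\tau(R)$ be the number of spanning forests of $G_n$ in which each tree has exactly one vertex in $R$. This is the determinant of the Laplacian restricted to the complement of $R$. When $R$ is one vertex it is the number $\tau_n$ of spanning trees. Let $\Lambda_n$ be the random walk loop measure. For $U$ disjoint from $R$ we have \cite[Chapter 9]{LL}
\begin{equation}\label{loopformula}
\frac{\tau(R\cup U)}{\tau(R)}=\exp\big(\Lambda_n\{\text{loops meeting $U$ and avoiding $R$}\}\big)\prod_{u\in U}\frac1{\deg u}.
\end{equation}
Write $\Lambda_n(U,U';R)$ for the mass of the loops which meet both $U$ and $U'$ and avoid $R$. Write $\Lambda(U,U';R)$ for the same quantity under the Brownian loop measure. It depends only on the conformal structure \cite{LW}.

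\begin{lemma}\label{loops}
Let $R_n$ be connected subgraphs, and let $U_n,U_n'$ have at most two components each. Suppose that all components converge in the Hausdorff metric to sets with more than one point, and that the limits satisfy $U\cap U'=\emptyset$. Then $\Lambda_n(U_n,U_n';R_n)\to\Lambda(U,U';R)$. These masses are bounded in terms of lower bounds for $d(U_n,U_n')$ and $\diam R_n$.
\end{lemma}

\begin{proof}
Run the walk $X$ at rate $\delta_n^{-2}$ along each edge, so that on nonconstant loops $\Lambda_n=\int_0^\infty\sum_v\mathbb P_v(\,\cdot\,;X_t=v)\,dt/t$. By the Gaussian bounds, the loops with $t<1/T$ that meet both $U_n$ and $U_n'$ have mass tending to $0$ uniformly as $T\to\infty$. The walk hits $R_n$ in unit time with probability at least $c$, so for $t\ge1$ the sum over $v$, restricted to loops avoiding $R_n$, is at most $Ce^{-ct}$. This gives the bound, and reduces the convergence to $t\in[1/T,T]$. There the invariance principle and the H\"older estimates give convergence of the transition densities, and hence of the bridge measures. By (R2), the loops which come within $\eps$ of one of the three sets without meeting it have negligible mass. So the three conditions pass to the limit.
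\end{proof}

Our only input from the theory of $\SLE$ is the following.

\begin{thm}\label{planar}
Let $D_n\subset\mathbb C$ be simply connected domains bounded by edges of $\delta_n\mathbb Z^2$, whose Riemann maps from the unit disc converge uniformly to that of a bounded domain $D$.
\begin{enumerate}
\item \textup{(\cite[Theorem 3.9]{LSW})} If $y_n\to y\in D$, the loop-erased walk from $y_n$ to $\partial D_n$ converges in law to radial $\SLE_2$ between $y$ and a boundary point chosen by harmonic measure.
\item \textup{(\cite{Zh}, \cite[Section 2.4]{CW})} If $D$ is a Jordan domain and boundary edges $a_n,b_n$ tend to distinct points $a,b$, the loop-erasure of the walk in $D_n$ from $a_n$ conditioned to exit at $b_n$ converges in law to chordal $\SLE_2$.
\end{enumerate}
\end{thm}

The limits are conformally invariant random simple arcs. Apart from their ends, they almost surely miss $\partial D$ and any given point \cite{RS}. The hypothesis holds if $D_n\to D$ in the sense of Carath\'eodory and the boundaries are uniformly bounded and uniformly locally connected \cite[Corollary 2.4]{Po}. In our applications the boundaries converge as embedded graphs, which is enough.

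\section{Skeletons}\label{skel}

\subsection{Tails, Ears and Lassos}
Let $M\subset\Sigma$ be a finite set of at least two \emph{marked points}. In $G_n$ we replace each by a nearest vertex.

\begin{defn}
An \emph{$M$-skeleton} is a connected subgraph $K$ of $G_n$ which contains $M$ and has all its leaves in $M$. Its \emph{weight} is $W(K)=\tau(K)/\tau_n$. Its \emph{nodes} are the marked vertices and the vertices of degree at least three. They cut $K$ into paths and cycles, called \emph{threads}.
\end{defn}

A skeleton of nullity $k$ has at most $3k+2|M|$ threads. A connected spanning subgraph $F$ has a skeleton $F_M$, obtained by repeatedly deleting unmarked leaves. The deleted edges form a forest rooted on $F_M$, and this forest is arbitrary. Thus
\begin{equation}\label{count}
\#\{F:F_M=K\}=\tau_nW(K).
\end{equation}
In particular, the $M$-skeletons which are trees have total weight $1$.

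Let $R$ be a nonempty subgraph. A \emph{tail} of $R$ is a path which starts outside $R$ and meets $R$ only in its last vertex, its \emph{foot}. An \emph{ear} is a path or cycle with no edge in $R$ which meets $R$ exactly at its ends. A \emph{lasso} is a cycle disjoint from $R$ together with a path joining it to $R$. For any of these put $w_R(\eta)=\tau(R\cup\eta)/\tau(R)$, so that
\[
W(K\cup\eta)=W(K)\,w_K(\eta).
\]
An \emph{excursion} from $R$ is a walk of positive length which meets $R$ exactly at its ends. Let $\mu_R$ be the measure giving each excursion its weight. The next lemma is the computation behind Wilson's algorithm \cite{Wi,LL}.

\begin{lemma}\label{erase}
Give $\eta$ an orientation, starting from $R$ in the case of a lasso.
\begin{enumerate}
\item For a tail from $y$, $w_R(\eta)$ is the probability that the walk from $y$ to $R$ has loop-erasure $\eta$.
\item For an ear, $w_R(\eta)$ is the $\mu_R$-mass of the excursions which become $\eta$ when their interior loops are erased.
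\item For a lasso, $w_R(\eta)$ is the $\mu_R$-integral of the number of times at which the current loop-erasure and the next step together form $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the vertices of $\eta$ outside $R$ in order as $x_1,\dots,x_j$, and put $R_i=R\cup\{x_1,\dots,x_i\}$. By Cramer's rule, $\tau(R_i)/\tau(R_{i-1})$ is a diagonal entry of an inverse Laplacian. It equals the sum, over closed walks at $x_i$ avoiding $R_{i-1}$, of the product of $1/\deg$ over all visits. A walk with loop-erasure $x_1,\dots,x_j$ splits uniquely into such closed walks. This proves (1) and (2). For (3), observe also that the possible continuations of the walk to $R$ have total weight $1$.
\end{proof}

For any fixed walk $\sigma$ of positive length,
\begin{equation}\label{occur}
\int\#\{\text{occurrences of $\sigma$ in $\omega$}\}\,d\mu_R(\omega)\le\text{weight}(\sigma).
\end{equation}
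Indeed, the sum over the part of $\omega$ after an occurrence is a probability, and by reversal so is the sum over the part before it.

\begin{lemma}\label{long}
For each $\rho>0$ there is $C(\rho)$ such that, for every $R$, the ears of diameter at least $\rho$ and the lassos whose cycle has diameter at least $\rho$ satisfy $\sum w_R(\eta)\le C(\rho)$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many balls $U_i=B(x_i,\rho/8)$, and put $U_i'=\Sigma\setminus B(x_i,\rho/4)$. Let $N_i(\omega)$ be the number of crossings from $U_i$ to $U_i'$ in $\omega$, and let $N=\sum N_i$. By \eqref{occur} and (R1),
\begin{equation}\label{first}
\int N\,d\mu_R\le\sum_i\capa(U_i,U_i')\le C(\rho).
\end{equation}
An excursion of diameter at least $\rho$ has $N\ge1$, which settles the ears. Erasing a loop never increases any $N_i$. A loop of diameter at least $\rho$ is based in some $U_i$ and visits $U_i'$. Since $N_i$ is additive when a walk is cut at a visit to $U_i$, erasing this loop lowers $N_i$. Hence at most $N(\omega)$ such loops are erased from $\omega$, and Lemma \ref{erase}(3) settles the lassos.
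\end{proof}

\begin{lemma}\label{mass}
Let $K$ be an $M$-skeleton of nullity $k$ whose cycles all have diameter at least $\rho$. If $k\ge1$, then $K=L\cup\eta$, where $L$ is an $M$-skeleton of nullity $k-1$, and $\eta$ is an ear of diameter at least $\rho/(3k+2|M|)$ or a lasso whose cycle has diameter at least $\rho$. The total weight of all such $K$ is at most $C(k,\rho,|M|)$.
\end{lemma}

\begin{proof}
Take a cycle of $K$ and a thread of largest diameter in it. If the thread is closed and its node is unmarked of degree three, remove it together with the other thread at that node; this is a lasso. Otherwise remove the thread alone; this is an ear. In both cases the rest is connected and has no unmarked leaf. The bound follows by induction from Lemma \ref{long}, since the total weight for $k=0$ is $1$.
\end{proof}

\subsection{Tightness}
We rule out two kinds of degeneration. First, say that $K$ has an \emph{$(\eps,r)$-pinch} if two of its points are within distance $\eps$ but are not joined by an arc in $K$ of diameter at most $r$. For a path this is essentially a quasi-loop in the sense of \cite{Sch1}.

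\begin{lemma}\label{pinch}
For fixed $r$, the nonseparating $M$-skeletons with an $(\eps,r)$-pinch have negligible weight.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Let $K$ have a pinch, and put $\rho=r/3$. There are vertices $u,v$ with $d(u,v)\le2\eps$ which lie in different components of the subgraph of $K$ induced on $B(u,\rho)$. Let $K_1$ be the component of $u$, let $K_2$ be the union of the other components, and put $U_i=K_i\cap B(u,\rho/4)$. As $K$ is connected, each $U_i$ contains a path from $B(u,3\eps)$ to the outside of $B(u,\rho/5)$. By (R1),
\[
\capa(U_1,U_2)\ge c\log(\rho/\eps)-C.
\]
The crossings from $U_1$ to $U_2$ are excursions from $R=U_1\cup U_2$. Those which leave $B(u,\rho/2)$ have total weight at most $C$, by \eqref{occur} and (R1). Each of the others contains an excursion from $K$ which goes from $K_1$ to $K_2$ inside $B(u,\rho/2)$. Applying \eqref{occur} again, we see that the latter excursions have total weight at least $c\log(\rho/\eps)-2C$. By Lemma \ref{erase}, the ears $\eta$ from $K_1$ to $K_2$ inside $B(u,\rho/2)$ therefore satisfy
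\begin{equation}\label{gain}
\sum_\eta W(K\cup\eta)\ge\big(c\log(\rho/\eps)-2C\big)W(K).
\end{equation}

A cycle of $K\cup\eta$ through $\eta$ has to leave $B(u,\rho)$ in order to return from $K_2$ to $K_1$. So $K\cup\eta$ is an $M$-skeleton of nullity at most $s(\Sigma)+1$ whose cycles have diameter at least $\min(\rho_0,\rho/2)$. Since $\eta$ is one of its threads, it arises from boundedly many pairs $(K,\eta)$. By Lemma \ref{mass}, the left side of \eqref{gain}, summed over all pinched $K$, is bounded independently of $\eps$. The lemma follows.
\end{proof}

Second, call a skeleton \emph{$\eps$-regular} if its marked vertices are leaves, its other nodes have degree three, and distinct nodes are more than $\eps$ apart.

\begin{lemma}\label{regular}
The nonseparating $M$-skeletons which are not $\eps$-regular have negligible weight.
\end{lemma}

\begin{proof}
We use induction on the nullity. In nullity $0$, the weights give the law of the subtree spanned by $M$ in a uniform spanning tree. Every node which is not a leaf is the median of three distinct marked vertices $y_1,y_2,y_3$. By Wilson's algorithm, the median is the point where a walk from $y_3$ hits the path between $y_1$ and $y_2$. Given $y\in M$, we may order the three so that $y_3\ne y$, and then (R3) shows that the median is unlikely to be near $y$. So, outside an event whose probability is small with $\rho$, the marked vertices are leaves and the other nodes are at distance at least $\rho$ from $M$. Now add the tails one at a time. By (R3), the probability that a new foot is within $\eps$ of an earlier node lying at distance at least $\rho$ from the start of the tail is negligible. This proves the case of nullity $0$.

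In positive nullity write $K=L\cup\eta$ as in Lemma \ref{mass}. The ear, or the cycle of the lasso, has diameter at least a fixed $\rho>0$. By induction and Lemma \ref{long}, we may assume that $L$ is $\eps$-regular. There are two new nodes: the ends of the ear, or the ends of the path of the lasso. If $K$ is not $\eps$-regular, one of them is within $\eps$ of a node of $L$, or they are within $\eps$ of each other. Hence any excursion which produces $\eta$ as in Lemma \ref{erase} lies in the set $\mathcal E$ of excursions of diameter at least $\rho$ which
\begin{enumerate}
\item come within $\eps$ of a node of $L$, or
\item return within $\eps$ of their starting point after being at distance $\rho/3$ from it.
\end{enumerate}
The first kind has negligible $\mu_L$-mass by \eqref{occur} and (R1). The second does by \eqref{first} with $\rho/3$ in place of $\rho$, the Markov property and (R3). Both bounds are uniform in $L$. The Markov property at the end of the first crossing, with \eqref{first} and (R3), also gives $\int N^2d\mu_L\le C$. So the sum of $w_L(\eta)$ over the offending $\eta$ is at most
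\[
2\int_{\mathcal E}N\,d\mu_L\le C\mu_L(\mathcal E)^{1/2},
\]
which is negligible. The skeletons $L$ have bounded total weight, and the induction is complete.
\end{proof}

Let $\GG$ be the set of nonseparating graphs embedded in $\Sigma$ which have at least two leaves and no vertex of degree above three. Vertices of degree two are ignored, and the others are called nodes. The distance from $K$ to $L$ is the infimum of $\sup_xd(x,h(x))$ over homeomorphisms $h:K\to L$, truncated at $1$. This makes $\GG$ a separable metric space.

By a theorem of T. Yagasaki \cite[Theorem 1.1]{Ya}, if embeddings of a finite graph in $\Sigma$ converge uniformly to an embedding, then they are eventually obtained from it by homeomorphisms of $\Sigma$ which are isotopic to the identity and tend to it. Consequently the type and $bc$ are locally constant on $\GG$, and the contour is continuous where $bc=1$.

Let $m_n^M$ be the measure on $\GG$ which gives mass $W(K)$ to each nonseparating $0$-regular $M$-skeleton. Its total mass is bounded by Lemma \ref{mass}. By Lemma \ref{regular}, the nonseparating skeletons it omits have weight tending to $0$.

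\begin{prop}\label{tight}
The measures $m_n^M$ are tight on $\GG$. If $y\notin M$, and both $m_n^M$ and $m_n^{M\cup\{y\}}$ converge along a subsequence, then the first limit is carried by graphs which have leaf set $M$ and avoid $y$.
\end{prop}

\begin{proof}
Fix $\theta>0$. Each $m_n^M$ has finite support. So by Lemmas \ref{pinch} and \ref{regular} there are $\eps_0,\eps_1,\ldots>0$ such that, for every $n$, all but $\theta$ of the mass lies on $\eps_0$-regular graphs having no $(\eps_j,1/j)$-pinch for any $j\ge1$. We show that any sequence of such graphs has a convergent subsequence.

We may assume that they are all homeomorphic. For large $j$, an arc of diameter at most $1/j$ contains at most one node. So two points of a thread within $\eps_j$ of each other bound a subarc of that thread of diameter at most $1/j$, where a closed thread is regarded as a circle. It follows that each thread can be cut into a bounded number, depending on $j$, of arcs of diameter at most $2/j$. The threads therefore have equicontinuous parametrizations \cite{AB}, and we pass to a uniform limit. Because there are no pinches, two points have the same image in the limit only if they are joined by an arc on which the limit map is constant. Such an arc contains at most one node, and no cycle is collapsed. After reparametrization the limit is thus an embedding. It is nonseparating by Yagasaki's theorem.

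For the last statement, delete the thread ending at $y$. This operation is continuous, and by \eqref{count} it carries $m_n^{M\cup\{y\}}$ to $m_n^M$ up to an error of vanishing mass. It therefore relates the two limits, and it produces graphs that avoid $y$.
\end{proof}

\section{Scaling Limits}\label{limits}

We prove convergence and conformal invariance together. Take two grid approximations of $\Sigma$, possibly the same one, and let $Z$ now be the union of their sets of cone points. Fix a countable dense set $\MM\supset Z$. By Proposition \ref{tight} and a diagonal argument, any subsequence of either approximation has a further subsequence along which $m_n^M$ converges weakly for every finite $M\subset\MM$. Let $(m^M)$ be such a family of limits for the first approximation, and $(\tilde m^M)$ one for the second. We will show that they agree.

\subsection{Flat Arcs}
Call a set \emph{flat} if, for each of the two metrics, its closure lies in a Euclidean disc. Tails and ears of a graph $K\in\GG$ are simple arcs defined as before, except that their ends on $K$ must be distinct and must not be nodes.

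A flat tail or ear $\eta$ has a \emph{tube}. This is a flat Jordan domain $D$, disjoint from $K$ and containing $\eta\setminus K$, such that $\partial D\cap K$ is one arc $I$ around the foot of the tail, or two disjoint arcs $I,I'$ around the ends of the ear. These arcs contain no nodes. We write $J$ for the closure of $\partial D\setminus K$, which is disjoint from $\eta$. As in \cite{BD}, we transfer planar convergence to the surface by controlling a density.

\begin{lemma}\label{kernel}
Let $D$ be a tube for $K$, and let subgraphs $K_n\subset G_n$ converge to $K$ in $\GG$. Give mass $w_{K_n}(\xi)$ to each tail $\xi$ of $K_n$ from a vertex $y_n\to y\in D$, or to each ear $\xi$, according to the kind of tube. On the arcs which run through the tube and keep a positive distance from $J$, these measures converge weakly to
\begin{equation}\label{kappa}
\kappa_K(d\xi)=e^{\Lambda(\xi,J;K)}\,\nu_D(d\xi),
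\end{equation}
where $\nu_D$ is a finite measure on simple arcs that depends only on the conformal structure. For tails, $\nu_D\ne0$.
\end{lemma}

Here the test functions are bounded, continuous, and zero on arcs that come near $J$.

\begin{proof}
Approximate $J$ by one or two lattice arcs $J_n$, continued at each end until they first meet $K_n$. Together with arcs of $K_n$ they bound Jordan domains $D_n$, disjoint from $K_n$, with $\partial D_n\to\partial D$ as loops. The discrete arcs in the statement are those in $D_n$. Let $R_n$ be the set of vertices outside $D_n$. A loop which meets $\xi$ and avoids $K_n$ can leave $D_n$ only through $J_n$. So \eqref{loopformula} gives
\[
w_{K_n}(\xi)=e^{\Lambda_n(\xi,J_n;K_n)}\,w_{R_n}(\xi).
\]
By Lemma \ref{loops} the first factor is bounded away from $J$, and it converges along convergent sequences of arcs. It remains to show that the planar measures $w_{R_n}$ converge. For tails this follows from Lemma \ref{erase} and Theorem \ref{planar}(1), and the mass of $\nu_D$ is the harmonic measure of $I$ seen from $y$.

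For ears, by Lemma \ref{erase} and Theorem \ref{planar}(2), it is enough to prove convergence of the total weight of the excursions in $D_n$ from a given subarc of $I$ to a given subarc of $I'$. Let $u,v$ be the discrete harmonic measures of the corresponding arcs of $\partial D_n$. Let $\phi$ be smooth, equal to $1$ near $I$ and to $0$ near $I'$. The flow $u(x)v(x')-u(x')v(x)$ is divergence free off the two subarcs, and its flux out of the first is the weight in question. Summation by parts shows that this weight is
\[
\sum_{\text{edges }xx'\text{ of }D_n}\big(\phi(x)-\phi(x')\big)\big(u(x)v(x')-u(x')v(x)\big).
\]
Near the support of $\nabla\phi$, both $u$ and $v$ vanish on $\partial D_n$. There they have bounded Dirichlet energy by Caccioppoli's inequality, and they are uniformly small close to $\partial D_n$ by (R2). By the Cauchy-Schwarz inequality, the edges within $\eps$ of the boundary make a negligible contribution. In the interior, $u$, $v$ and their difference quotients converge. So the sum tends to $\int_D\nabla\phi\cdot(v\nabla u-u\nabla v)$, formed with the continuous harmonic measures, and this is conformally invariant.
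\end{proof}

\begin{lemma}\label{step}
Let $\eta$ be a flat tail or ear of $K$, and suppose that $K,K\cup\eta\in\GG$ have leaf sets $M,M'\subset\MM$. Let $f$ be bounded, continuous, and supported sufficiently near $K\cup\eta$. Put $g(L)=\int f(L\cup\xi)\,\kappa_L(d\xi)$ for $L$ near $K$, where the integral is over $\xi$ near $\eta$, and put $g=0$ elsewhere. Then $g$ is bounded and continuous, and
\[
\int f\,dm^{M'}=\int g\,dm^M,\qquad\int f\,d\tilde m^{M'}=\int g\,d\tilde m^M.
\]
\end{lemma}

\begin{proof}
A graph near $K\cup\eta$ has a unique thread $\xi$ near $\eta$, and the remaining graph $L$ is near $K$. Since $W(L\cup\xi)=W(L)w_L(\xi)$, we have $\int f\,dm_n^{M'}=\int g_n\,dm_n^M$, where $g_n(L)=\sum_\xi w_L(\xi)f(L\cup\xi)$. The functions $g_n$ are uniformly bounded, by Lemma \ref{erase}(1) or Lemma \ref{long}.

A small homeomorphism of $\Sigma$ carrying $K$ to $L$ carries a tube of $\eta$ to a tube for $L$. This tube contains all the arcs $\xi$ that contribute, and they stay away from the image of $J$. By Lemma \ref{kernel}, $g_n(L_n)\to g(L)$ whenever $L_n\to L$. Every $L$ is a limit of subgraphs of the $G_n$, so $g$ is continuous by a diagonal argument. The same convergence allows us to pass to the limit in the integral. By \eqref{kappa}, the function $g$ is the same for both approximations.
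\end{proof}

The first arc of a skeleton has nothing to attach to, and needs its own argument. We determine its limit up to a single constant.

\begin{lemma}\label{base}
For each of the two approximations there is a bounded sequence $\lambda_n>0$ with the following property. If $\eta$ is a flat arc with ends $a,b\in\MM$, then $\lambda_n^{-1}m_n^{\{a,b\}}$ converges weakly near $\eta$, to a limit which is the same for both approximations.
\end{lemma}

\begin{proof}
For disjoint sets define the symmetric quantity
\[
H_n(U,V)=\frac{\tau_n\,\tau(U\cup V)}{\tau(U)\,\tau(V)}.
\]
If $U$ and $U'$ are both disjoint from $V$, then \eqref{loopformula} gives
\begin{equation}\label{change}
\log H_n(U,V)-\log H_n(U',V)=\Lambda_n(V,U';U)-\Lambda_n(V,U;U').
\end{equation}
Fix two disjoint arcs $U_0,U_1$ in $\Sigma$ once and for all. Using lattice approximations of them, put $\lambda_n=1/H_n(U_0,U_1)$.

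Choose a flat Jordan domain $D\supset\eta$ with boundary $\Gamma$, and lattice Jordan domains $D_n$ with boundaries $\Gamma_n\to\Gamma$. For a path $\xi\subset D_n$ from $a$ to $b$, let $p_n(\xi)$ be the probability that $\xi$ lies in a uniform spanning tree of $G_n/\Gamma_n$. By Kirchhoff's formula for effective conductance, the number of these trees containing $\xi$ is $\tau(\xi\cup\Gamma_n)\capa(\xi,\Gamma_n)$. Hence
\begin{equation}\label{firstarc}
\lambda_n^{-1}W(\xi)=\frac{p_n(\xi)}{\capa(\xi,\Gamma_n)}\cdot\frac{H_n(U_0,U_1)}{H_n(\xi,\Gamma_n)}.
\end{equation}

To sample from $p_n$, run a loop-erased walk from $a$ to $\Gamma_n$ and then one from $b$, and keep the outcome if the second ends on the first inside $D_n$. Apply Theorem \ref{planar}(1) in $D_n$ and then in the slit domain. This shows that $p_n$ converges to a nonzero, conformally invariant measure on simple arcs in $D$.

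Let $\xi_n$ tend to an arc $\xi\subset D$. Then $\capa(\xi_n,\Gamma_n)$ tends to the conformal capacity of $D\setminus\xi$, since it is the flux of a harmonic function which converges with its difference quotients away from $\xi\cup\Gamma$. For the last factor of \eqref{firstarc}, choose an arc $U_2$ disjoint from $\Gamma\cup U_1$ and pass through the pairs
\[
(\xi,\Gamma),\quad(U_2,\Gamma),\quad(U_2,U_1),\quad(U_0,U_1).
\]
By \eqref{change} and Lemma \ref{loops}, each step changes $\log H_n$ by an amount with a finite, conformally invariant limit. So the density of $\lambda_n^{-1}W$ with respect to $p_n$ has a positive, conformally invariant limit along every such sequence $\xi_n$. In particular it is bounded near $\eta$, and the convergence follows. Finally, take $\eta$ in the support of $\lim p_n$. The limit near $\eta$ is then nonzero, while the paths from $a$ to $b$ have total weight $1$. So $\lambda_n$ is bounded.
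\end{proof}

\subsection{Convergence of Skeletons and Contours}

\begin{prop}\label{unique}
For every $M\subset\MM\setminus Z$ we have $m^M=\tilde m^M$. Thus $m_n^M$ converges, and its limit is the same for both approximations.
\end{prop}

\begin{proof}
Pass to further subsequences along which the sequences of Lemma \ref{base} have limits $\lambda$ and $\tilde\lambda$. Choose $(\alpha,\beta)\ne(0,0)$ with $\alpha\lambda+\beta\tilde\lambda=0$, and put $\sigma^M=\alpha m^M+\beta\tilde m^M$. Call a graph $K\in\GG$ with leaf set $M\subset\MM$ \emph{settled} if the signed measure $\sigma^M$ vanishes on a neighborhood of $K$. We have three rules.
\begin{enumerate}
\item A flat arc with ends in $\MM$ is settled.
\item If $K$ is settled, and $\eta$ is a flat ear or a flat tail from a point of $\MM$ with $K\cup\eta\in\GG$, then $K\cup\eta$ is settled.
\item Let $D$ be a tube for tails from $y\in\MM$ to $K$. If $K\cup\eta$ is settled for every tail $\eta$ in $D$ from $y$ to the interior of $I$, then $K$ is settled.
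\end{enumerate}
Rule (1) follows from Lemma \ref{base}, and rule (2) from Lemma \ref{step}. For (3), choose such a tail $\eta$ in the support of $\kappa_K$. Let $f\ge0$ be positive at $K\cup\eta$ and supported very near it. The function $g$ of Lemma \ref{step} then has $g(K)>0$. For any bounded continuous $\psi$, apply that lemma to $f(L\cup\xi)\psi(L)$. It gives $\int\psi g\,d\sigma^M=0$. So $\sigma^M$ vanishes on the open set $\{g>0\}$, which proves (3).

We claim that every $K\in\GG$ which avoids $Z$ and has its leaves in $\MM$ is settled. Choose $r$ so that every set of diameter less than $r$ which meets $K$ is flat. Choose points $x_1,\dots,x_l$ inside the threads, at least two on each, which cut $K$ into components of diameter less than $r/10$. At each $x_i$ attach a tube $D_i$ for tails, of diameter less than $r/10$, so that the closures of the tubes are disjoint. Pick $y_i\in\MM\cap D_i$. By $l$ applications of (3), it suffices to show that
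\[
K'=K\cup\eta_1\cup\dots\cup\eta_l
\]
is settled for every choice of tails $\eta_i$ from $y_i$ in $D_i$. The feet of these tails cut $K$ into \emph{pieces} of diameter less than $3r/10$.

Choose a spanning tree of the abstract graph formed by the nodes and threads of $K$. From each thread outside this tree remove one piece lying between two consecutive feet. This turns $K'$ into a tree $T$ with the same leaves, and $K'$ is recovered from $T$ by adding flat ears. By (2), it suffices to settle $T$.

Root $T$ at $y_1$, and regard each leaf of $K$ as its own foot. Order the other leaves of $T$ so that, if one foot lies between another foot and the root, its leaf comes first. Build $T$ by adding, in this order, the arc from each leaf to the part already built. After passing its own foot, such an arc stays in one piece until it stops, because any further foot on the way to the root is already present. The only exception is the first arc, which continues along $\eta_1$. All these arcs have diameter less than $r$, so they are flat. By (1) and (2), $T$ is settled, and the claim follows.

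By Proposition \ref{tight}, if $M\cap Z=\emptyset$ then $m^M$ and $\tilde m^M$ are carried by graphs to which the claim applies. Since $\GG$ is separable, $\sigma^M=0$. The trees form an open and closed subset of $\GG$, of mass $1$ for both $m^M$ and $\tilde m^M$. Hence $\alpha+\beta=0$, and so $m^M=\tilde m^M$.
\end{proof}

To pass from skeletons to spanning subgraphs we use Schramm's finiteness argument \cite{Sch1}.

\begin{lemma}\label{finite}
For each $\eps>0$ there is $h>0$ with the following property. Let $M$ be $h$-dense in $\Sigma$, let $n$ be large, and let $K$ be any $M$-skeleton. In a uniform spanning forest rooted on $K$, all trees have diameter at most $\eps$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Put $h_j=2^{-j}h$. For $j\ge1$ choose an $h_j$-dense set $M_j$ of at most $Ch_j^{-2}$ vertices, ending with all vertices when $h_j$ is of order $\delta_n$. Let $K_0=K$, and obtain $K_j$ from $K_{j-1}$ by adding the paths of the forest from $M_j$. Given $K_{j-1}$, the path from any one vertex to $K_{j-1}$ is a loop-erased walk, by Wilson's algorithm. By (R2), the walk hits $K_{j-1}$ with probability at least $1/2$ during each displacement of size $Ch_j$. So all paths added at step $j$ have diameter at most $\sqrt{h_j}$, for every $j$, except with probability
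\[
\sum_jCh_j^{-2}\exp\big(-c/\sqrt{h_j}\big).
\]
Both this sum and $\sum_j\sqrt{h_j}$ tend to $0$ with $h$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $\Sigma$ be a closed connected surface, orientable or not, with a conformal structure. Let $(G_n)$ be any grid approximation of $\Sigma$.
\begin{enumerate}
\item Let $N_n(t)$ be the number of nonseparating spanning subgraphs of $G_n$ of type $t$. There is a summable family $p_\Sigma(t)$ such that
\[
\sum_t\left|\frac{N_n(t)}{\tau_n}-p_\Sigma(t)\right|\longrightarrow0.
\]
\item Let $Q_n$ be a uniformly random quasi-tree of $G_n$. The contour $\partial Q_n$ and the type of $Q_n$ converge jointly in law. The limiting loop passes through every point of $\Sigma$.
\end{enumerate}
Both limits depend only on the conformal structure. In particular, a conformal equivalence $\Sigma\to\Sigma'$ carries the limits on $\Sigma$ to those on $\Sigma'$.
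\end{thm}

\begin{proof}
A connected spanning subgraph $F$ is nonseparating if and only if $F_M$ is, and then the two have the same type and the same value of $bc$. By \eqref{count}, the measure $N_n/\tau_n$ is the image of $m_n^M$ under the type, up to an error of vanishing mass. The type is locally constant and takes countably many values. So (1) follows from Proposition \ref{unique}.

For (2), let $\pi_n$ give mass $1/\tau_n$ to the pair $(\partial Q,\text{type of }Q)$ for each quasi-tree $Q$. Its total mass is at least $1$, because spanning trees are quasi-trees, and it is bounded by (1). Given $\eps>0$, choose $M\subset\MM\setminus Z$ as in Lemma \ref{finite}, and define $\pi_n^M$ in the same way with $\partial Q_M$ in place of $\partial Q$. By \eqref{count}, Proposition \ref{unique} and the continuity of the contour, $\pi_n^M$ converges weakly.

The loop $\partial Q$ is obtained from $\partial Q_M$ by inserting detours around the trees rooted on $Q_M$. If these trees have diameter at most $\eps$, the two loops are within distance $\eps$. By Lemma \ref{finite}, the bounded Lipschitz distance between $\pi_n$ and $\pi_n^M$ is therefore at most $C\eps$ for large $n$, with $C$ independent of $M$. So $(\pi_n)$ is a Cauchy sequence of finite measures on a complete separable space, and it converges. Dividing by the total mass gives the convergence in (2). The contour $\partial Q_n$ visits every vertex, so its limit fills $\Sigma$.

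The two approximations at the start of this section were arbitrary, and they give the same limits of $m_n^M$. Hence they give the same limits in (1) and (2). Finally, a conformal equivalence carries grid approximations to grid approximations.
\end{proof}

\section{Derivation of other limits}\label{cons}

\subsection{The Krushkal Polynomial}
Let $\tau_n^*$ be the number of spanning trees of $G_n^*$.

\begin{thm}\label{krushkal}
There is a polynomial $P_\Sigma$ in $A^{1/2}$ and $B^{1/2}$, depending only on the conformal structure of $\Sigma$, such that for every grid approximation
\[
\frac{P_{G_n}(0,0,A,B)}{\tau_n}\longrightarrow P_\Sigma(A,B)
\]
coefficientwise. Moreover $P_\Sigma(A,B)=P_\Sigma(B,A)$ and $\tau_n^*/\tau_n\to1$.
\end{thm}

\begin{proof}
The type of a nonseparating $F$ determines $s(F)$ and $s(F^*)$, so the convergence follows from Theorem \ref{main}(1). Apply it to both $(G_n)$ and $(G_n^*)$. The duality relation gives
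\[
\frac{P_{G_n}(0,0,A,B)}{\tau_n}=\frac{\tau_n^*}{\tau_n}\cdot\frac{P_{G_n^*}(0,0,B,A)}{\tau_n^*}.
\]
Since $P_\Sigma(1,1)\ge1$, setting $A=B=1$ shows that $\tau_n^*/\tau_n\to1$. The symmetry follows.
\end{proof}

By \eqref{degree}, the terms of highest degree in $P_\Sigma$ count quasi-trees. So on every closed surface the ratio of the number of quasi-trees to the number of spanning trees tends to a conformal invariant, and the limiting law of $s(Q_n)$ is symmetric about $s(\Sigma)/2$.

\begin{exa}
On the projective plane, \eqref{degree} shows that a nonseparating $F$ is a tree or has a tree as its dual. So $P_\Sigma=A^{1/2}+B^{1/2}$, and a random quasi-tree thickens to a disc or to a M\"obius band with limiting probability $1/2$ each.
\end{exa}

\subsection{The Genus of a Random Quasi-tree}
In the orientable case the terms of highest degree can be computed, and they do not depend on the conformal structure. The same law is known to occur when the embedded graph is itself random \cite{BC,CFF}.

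\begin{thm}\label{binomial}
Let $\Sigma$ be orientable of genus $g$, and let $q_h(G_n)$ be the number of quasi-trees of genus $h$. Then $q_h(G_n)/\tau_n\to\binom gh$. Thus the part of $P_\Sigma$ of highest degree is $(A+B)^g$, the number of quasi-trees is asymptotic to $2^g\tau_n$, and the genus of $Q_n$ tends in law to the binomial distribution with parameters $g$ and $1/2$.
\end{thm}

\begin{proof}
For $a\in H^1(\Sigma;\mathbb R)$, let $E(a)$ be the least Dirichlet energy of a closed form in the class $a$. Let $E_n(a)$ be the least value of $\sum_e\alpha(e)^2$ over cocycles $\alpha$ on $G_n$ in this class, and define $E_n^*$ likewise on $G_n^*$. We first check that $E_n\to E$; results of this kind are well known for discrete period matrices \cite{BS}.

Choose a smooth closed form in the class $a$ which vanishes near the cone points and has energy at most $E(a)+\eps$. Pull it back to $\Sigma_n$, which changes the energy by a factor $1+o(1)$. Average its local primitives over the squares of side $\delta_n$ centered at the vertices, and take differences along edges. This gives a cocycle in the class $a$, and by Jensen's inequality its energy is no larger. So $\limsup E_n(a)\le E(a)$, and the same holds for $E_n^*$. The cup product of two classes is computed by pairing a cocycle on $G_n$ with one on $G_n^*$ edge by edge. Applying this to $a$ and its Hodge dual $*a$, we get $E(a)^2\le E_n(a)E_n^*(*a)$. Since $E(*a)=E(a)$, it follows that $E_n(a)\to E(a)$.

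Fix an integral symplectic basis $a_1,\dots,a_{2g}$ of cohomology, with standard symplectic matrix $\Omega$, and regard $E_n$ and $E$ as symmetric matrices. The identity $*^2=-1$ says that $E\Omega E=\Omega$. For a connected spanning subgraph $F$ of nullity $2h$, let $S(F)$ be the $2g\times2h$ matrix of values of the $a_i$ on a basis of $H_1(F;\mathbb Z)$. For sets $I,J$ of $2h$ rows, the identity of W. Y. Lam, O.-H. S. Lo and C. H. Yuen \cite[Theorem 1.2]{LLY} (see also \cite{KL}) states that
\begin{equation}\label{minors}
\sum_F\det S(F)_I\,\det S(F)_J=\tau_n\det(E_n)_{I,J}.
\end{equation}

Up to sign, $S^T\Omega S$ is the intersection matrix of a regular neighborhood of $F$. It is unimodular if $bc(F)=1$ and singular otherwise. So $\Pf(S^T\Omega S)^2$ is the indicator that $F$ is a quasi-tree. The minor summation formula gives $\Pf(S^T\Omega S)=\sum_I\Pf(\Omega_{I,I})\det S_I$. Together with \eqref{minors} this yields
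\[
\frac{q_h(G_n)}{\tau_n}=\sum_{I,J}\Pf(\Omega_{I,I})\Pf(\Omega_{J,J})\det(E_n)_{I,J}=\sum_I\Pf(\Omega_{I,I})\Pf\big((E_n\Omega E_n)_{I,I}\big).
\]
The right side tends to $\sum_I\Pf(\Omega_{I,I})^2=\binom gh$.
\end{proof}

\begin{exa}
On a surface of genus two, a random quasi-tree is a spanning tree with limiting probability $1/4$, and is dual to a spanning tree with limiting probability $1/4$. In the remaining half of the cases its boundary is an essential curve which cuts $\Sigma$ into two one-holed tori. Theorem \ref{main} thus attaches to each Riemann surface of genus two a canonical probability distribution on the isotopy classes of such curves.
\end{exa}

\subsection{Spanning Trees}
Conditioning on the extreme values of the Euler genus gives a statement about ordinary spanning trees.

\begin{thm}
Let $T_n$ be a uniform spanning tree of $G_n$. The contour of $T_n$ converges in law, and the type of the dual subgraph $T_n^*$ converges in total variation. Both limits depend only on the conformal structure of $\Sigma$.
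\end{thm}

\begin{proof}
The tree $T_n$ is a uniform quasi-tree of $G_n$ conditioned to have $s=0$. By \eqref{degree}, $T_n^*$ is a uniform quasi-tree of $G_n^*$ conditioned to have $s=s(\Sigma)$. Both conditions depend only on the type, and they have positive limiting probability by Theorem \ref{krushkal}. Now apply Theorem \ref{main}.
\end{proof}

A problem of R. Lyons, recorded in \cite[Section 6]{Sch2}, asks for the limiting law of the cycles of $T_n^*$ on a torus. The last theorem shows that such a law exists and is conformally invariant on every closed surface, but it does not compute it. More generally, we have no closed formula for the individual numbers $p_\Sigma(t)$. The loop of Theorem \ref{main} plays on $\Sigma$ the role that $\SLE_8$ plays in the plane. We have constructed it from $\SLE_2$ arcs through \eqref{kappa} and \eqref{firstarc}, and we have not described it by a Loewner equation.

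\bigskip
\end{document}
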